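\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Oblique derivative problems with measurable coefficients]{The oblique derivative problem with bounded measurable coefficients and the critical integrability of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study harmonic functions in $\R^n_+$, $n\ge3$, subject to the boundary condition $\partial_tu+b(x)\cdot\nabla_xu=g$, where $b$ is only assumed to be measurable with $|b|\le M$. For continuous fields, nontangential $L^p$ estimates for the gradient go back to Calder\'on and to Kenig and Pipher. We show that without continuity there is no such estimate for any $p\ge1$ once $M>\sqrt2$, even when $g=0$.

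An estimate does hold for $p$ below a critical exponent $p_*(n,M)>0$, and we prove that $\log(1/p_*)$ is of order $M^2$. In three dimensions we find the sharp asymptotic law $\log p_*\sim-M^2/2$, and we show that this law is false in every higher dimension. As a consequence of the estimate, the problem in the ball is solvable, modulo constants, for all bounded measurable transverse fields and all bounded data.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A basic question about a boundary value problem is how much control of the gradient of a solution remains when all smoothness is removed from the coefficients. We consider this question for the oblique derivative problem. Let $n=d+1$, write points of $\R^n_+$ as $X=(x,t)$ with $x\in\R^d$ and $t>0$, and let $\nabla$ denote the gradient in $x$ and $\nabla_X$ the full gradient. The problem is
\begin{equation}\label{OP}
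\begin{cases}
\Delta u=0&\text{for }t>0,\\
\partial_tu+b(x)\cdot\nabla u=g&\text{for }t=0,
\end{cases}
\qquad |b|\le M .
\end{equation}
The bound on $b$ says that the field $(b,1)$ makes an angle of at most $\arctan M$ with the normal.

For continuous transverse fields there is a well developed $L^p$ theory, even in Lipschitz domains. Calder\'on \cite{Ca} solved the problem for $L^2$ data satisfying finitely many linear conditions, with the nontangential maximal function of the gradient in $L^2$. Further results in this setting are due to Kenig and Pipher \cite{KP}, Pipher \cite{Pi} and Verchota \cite{Ve}. For measurable fields, solutions obey H\"older estimates; see Lieberman \cite{Li}. Problem \eqref{OP} is also the stationary critical drift-diffusion equation for the trace of $u$. For that equation, bounded drifts again give H\"older estimates \cite{Si}, while the gradient estimates of \cite{XZ} require H\"older continuous drifts.

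In the plane, \eqref{OP} is a Riemann--Hilbert problem whose canonical factor has modulus an $A_2$ weight, by the Helson--Szeg\H o theorem \cite{HS}. Bounded data then produce a gradient in $L^p$ for some $p>1$, whatever the value of $M$. This argument has no counterpart when $n\ge3$. To our knowledge it has remained open whether the conclusion persists, and no exponent of integrability has been identified.

The corresponding interior questions, for nondivergence equations with measurable coefficients, have a long history. Lin \cite{Lin} proved that the Hessian lies in $L^\varepsilon$. The dependence of $\varepsilon$ on ellipticity was studied in \cite{ASS}, and a nonlocal version of Lin's estimate appears in \cite{Yu}. Nadirashvili, Tkachev and Vl\u adu\c t \cite[Problem 1.3.1]{NTV} asked whether the gradient lies in $L^1$. Le, Sun and Tran \cite{LST} recently showed that it need not, and asked for the best exponent. In this paper we answer both questions for the boundary problem \eqref{OP}, the second one asymptotically in $M$.

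Let $B_r\subset\R^d$ be the ball of radius $r$ about the origin, let $D_r=B_r\times(0,r)$, and let $N$ be the nontangential maximal function defined in \eqref{N}. We define $p_*(n,M)$ as the supremum of all $p>0$ for which there is a constant $C(n,M,p)$ such that
\begin{equation}\label{Main}
\|N(\nabla_Xu)\|_{L^p(B_1)}\le C(n,M,p)\big(\|u\|_{L^\infty(D_5)}+\|g\|_{L^\infty(B_5)}\big)
\end{equation}
for all measurable $b$ with $|b|\le M$ and all $u\in C^1(\overline{D_5})$ solving \eqref{OP} in $D_5$.

Denote by $\lambda(M)$ the first Dirichlet eigenvalue of the Hermite operator $-\phi''+y\phi'$ on $(-M,M)$. For $M\ge1$ one has
\begin{equation}\label{lam}
\lambda(M)\le 2M^{-2},\qquad \lambda(M)\le CMe^{-M^2/2}.
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge3$ and $M\ge1$. There are a field $b$, smooth on $\R^d\setminus\{0\}$ with $|b|\le M$, and a harmonic function $u\in C(\overline{\R^n_+})\cap C^\infty(\overline{\R^n_+}\setminus\{0\})$ such that $\partial_tu+b\cdot\nabla u=0$ on $\R^d\setminus\{0\}$ and
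\begin{equation}\label{blow}
\int_{B_1}|\nabla u(x,0)|^p\,dx=\infty\qquad\text{for every }p>\lambda(M).
\end{equation}
The function $u$ is a uniform limit of smooth solutions of \eqref{OP} with $g=0$ and smooth fields $b_j$, where $|b_j|\le M$ and $b_j\to b$ on $\R^d\setminus\{0\}$.

There are absolute constants $\theta>1$ and $C$ such that, if $n\ge4$, one can also arrange \eqref{blow} for every $p>Ce^{-\theta M^2/2}$.
\end{theorem}

In particular, if $M>\sqrt2$ then the trace of $u$ is not of bounded variation and \eqref{Main} fails for all $p\ge1$. The next theorem shows that the Gaussian decay in \eqref{lam} is the true order.

\begin{theorem}\label{T2}
Let $n\ge3$ and $M\ge1$. Then \eqref{Main} holds for all $0<p<p_0$, where
\[
p_0=\exp\Big(-\frac{n-2}{2}M^2-C(n)M\log(2M)\Big).
\]
\end{theorem}

\begin{corollary}\label{C1}
As $M\to\infty$,
\[
\log p_*(3,M)=-\tfrac12M^2+O(M\log M).
\]
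For $n\ge4$, with $\theta>1$ as in Theorem \ref{T1},
\[
-\tfrac{n-2}2M^2-O(M\log M)\le\log p_*(n,M)\le-\tfrac\theta2M^2+O(1).
\]
\end{corollary}

Although the exponent is small, it suffices to solve the problem with measurable coefficients in the nontangential sense.

\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball in $\R^n$, $n\ge3$, with inner normal $\nu$. Let $\ell$ be a measurable field on $\partial\Omega$ with $\ell\cdot\nu=1$ and $|\ell-\nu|\le M$, where $M\ge1$. For every $g\in L^\infty(\partial\Omega)$ there are a constant $c$ and a harmonic function $u\in C(\overline\Omega)$ such that $\ell\cdot\nabla_Xu=g-c$ nontangentially almost everywhere, and
\[
\|N(\nabla_Xu)\|_{L^p(\partial\Omega)}\le C(n,M,p)\|g\|_{L^\infty(\partial\Omega)},\qquad 0<p<p_0 .
\]
\end{theorem}

We make no claim of uniqueness in Theorem \ref{T3}. The positive results are proved for flat boundaries and balls only, and we do not determine the sharp coefficient of $M^2$ when $n\ge4$.

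The proof of Theorem \ref{T2} rests on an entropy inequality for positive solutions of the adjoint problem. We replace $b$ at height $t$ by an average at scale $t$, and bound a $p$-adapted square function, here with $p=1$, by integrating by parts against $t$. This treatment of nondifferentiable coefficients is that of \cite{DPP} and \cite{DP}. Our averages are weighted by the adjoint solution itself. Such averages, and the convexity identity \eqref{conv} in its heat flow form, were used to prove kinetic Aleksandrov estimates in \cite{HZ} and \cite{LMMNSZ}, where the weighted average is traced back to Krylov. The new points here are a cancellation that takes the place of ellipticity in a first order boundary condition, and the removal of the direction of $b$ from the leading term. The latter gives the coefficient $n-2$, which is sharp for $n=3$. From the entropy bound we proceed by testing against an adjoint solution, as in \cite{Ev,Lin}, and by an iteration on contact sets, as in \cite{CC,Sa}.

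The examples are built by adding waves of rapidly increasing frequency, in the manner of Wolff \cite{Wo} and of laminate constructions such as \cite{LST}. When the waves are orthogonal to $\nabla u$, the quantity $|\nabla u|^2$ behaves like time and $\partial_tu$ like a Brownian motion. The constraint $|\partial_tu|\le M|\nabla u|$ then becomes the square root boundary studied by Breiman \cite{Br}, which explains the appearance of $\lambda(M)$.

Section \ref{S2} fixes notation. Section \ref{S3} contains the entropy inequality, and Section \ref{S4} the estimate for the gradient. The examples are constructed in Section \ref{S5}, and the main results are proved in Section \ref{S6}.

\section{Basic notions and definitions}\label{S2}

Throughout, $d\ge2$ and $M\ge1$. Constants $c,C$ depend only on $d$ unless stated otherwise. We identify $x\in\R^d$ with the boundary point $(x,0)$, and we sum over repeated indices.

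\subsection{Maximal functions}
For $x\in\overline{B_1}$ put
\begin{equation}\label{N}
N(\nabla_Xu)(x)=\sup_{|y-x|<t<1}|\nabla_Xu(y,t)|,\qquad
\Theta u(x)=\sup_{X\in D_5}\frac{|u(X)-u(x)|}{|X-x|}.
\end{equation}
If $u$ is harmonic, interior estimates give $N(\nabla_Xu)\le C\,\Theta u$. The same holds for truncated cones of any fixed aperture. In the ball, $N$ is defined with any fixed aperture.

\subsection{The Poisson semigroup and entropy}
Let $\Lambda=(-\Delta_x)^{1/2}$ and $P_t=e^{-t\Lambda}$, acting on $\R^d$ or on the torus $\T=\R^d/4\mathbb Z^d$. We normalize the measure of $\T$ to be one. The periodic Poisson kernel is at least $c\tau$ for $0<\tau<1$. Hence, if $v\le0$ is continuous on $\T$ and $v(x)=0$, then
\begin{equation}\label{tail}
\frac{P_\tau v(x)-v(x)}{\tau}\le-c\int_\T|v|,\qquad 0<\tau<1 .
\end{equation}

For a probability density $G$ on $\T$ let $\Ent(G)=\int_\T G\log G$. The function $G\log G-G+1$ is nonnegative and has integral $\Ent(G)$. Jensen's inequality on a set $E$ therefore gives
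\begin{equation}\label{entset}
q\log\frac{q}{|E|}\le\Ent(G)+q,\qquad q=\int_EG .
\end{equation}
In particular, densities of bounded entropy are uniformly integrable.

\subsection{The Hermite eigenvalue}
The number $\lambda(M)$ is the minimum of
\[
\int_{-M}^M(\phi')^2e^{-y^2/2}\,dy\Big/\int_{-M}^M\phi^2e^{-y^2/2}\,dy
\]
over nonzero $\phi\in H^1_0(-M,M)$. It is continuous and decreasing in $M$.

The function $\phi=M^2-y^2$ satisfies $-\phi''+y\phi'=2-2y^2\le2M^{-2}\phi$, which proves the first bound in \eqref{lam}. For the second, take $\phi(y)=\int_{|y|}^Me^{s^2/2}\,ds$ and put $I=\phi(0)$. The numerator equals $2I$, and $\phi\ge I/2$ for $|y|\le1/2$. Thus $\lambda(M)\le C/I$. Integrating over $(M-M^{-1},M)$ shows that $I\ge M^{-1}e^{M^2/2-1}$.

\section{Estimates for the square function of an adjoint solution}\label{S3}

On traces, the boundary operator in \eqref{OP} is $-\Lambda+b\cdot\nabla$. In this section we estimate the positive solution of its adjoint on $\T$. For a large constant $C_0=C_0(d)$, set
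\[
\Psi(r)=\frac{d-1}{2}r^2+C_0\,r\log(2+r).
\]

\begin{proposition}\label{P:ent}
Let $b\in C^\infty(\T;\R^d)$. There is a smooth probability density $G>0$ with $\Lambda G+\di(bG)=0$, and it satisfies
\begin{equation}\label{ent}
\Ent(G)\le\int_\T\Psi(|b|)\,G .
\end{equation}
\end{proposition}

\begin{proof}
The operator $-\Lambda+b\cdot\nabla$ has the elliptic principal symbol $-|\zeta|+ib\cdot\zeta$. Deforming $b$ to zero shows that its index is zero. At a maximum point of a smooth nonconstant function $v$ we have $\nabla v=0$ and $\Lambda v>0$. So the kernel consists of the constants, and the range contains no strictly positive smooth function. The kernel of the adjoint is therefore spanned by a smooth real function $G$ which is orthogonal to no strictly positive smooth function. Such a $G$ has one sign, and we normalize it to be a probability density. At a zero of $G$ we would have $\di(bG)=0$ and $\Lambda G<0$, so $G>0$.

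Extend $G$ harmonically to $\T\times(0,\infty)$, and define the averaged coefficient
\[
\beta(\cdot,t)=\frac{P_t(bG)}{P_tG}.
\]
Then $G$ and $G\beta$ are harmonic and smooth up to $t=0$, and
\begin{equation}\label{cont}
G_t=\di(G\beta).
\end{equation}
As $t\to\infty$, $G\to1$ and $\beta$ tends to a constant, and all their derivatives decay exponentially. This justifies the integrations by parts below. We write $\iint$ for the integral over $\T\times(0,\infty)$.

We use two consequences of Green's formula $\iint t\,\Delta F=\int_\T F(\cdot,0)-F(\infty)$. First, $\Delta(G\log G)=|\nabla_XG|^2/G$, so
\begin{equation}\label{sq}
\mathcal I:=\iint\frac{|\nabla_XG|^2}{G}\,t=\Ent(G).
\end{equation}
Second, $G\Delta\beta+2\nabla_XG\cdot\nabla_X\beta=0$. For any smooth $\Xi\ge0$ on $\R^d$ this gives $\Delta(G\,\Xi(\beta))=G\,\Xi_{ij}(\beta)\nabla_X\beta_i\cdot\nabla_X\beta_j$, where $\Xi_{ij}$ are the second derivatives of $\Xi$. Hence
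\begin{equation}\label{conv}
\iint G\,\Xi_{ij}(\beta)\,\nabla_X\beta_i\cdot\nabla_X\beta_j\;t\le\int_\T\Xi(b)\,G .
\end{equation}
Our aim is to bound $\mathcal I$ by the left side of \eqref{conv}.

By \eqref{cont},
\[
\frac{d}{dt}\int_\T G\log G=-\int_\T\beta\cdot\nabla G=\int_\T G\di\beta ,
\]
so that $\mathcal I=-\iint G\di\beta$. Put
\[
\langle\beta\rangle=(1+|\beta|^2)^{1/2},\qquad k=\log\langle\beta\rangle,\qquad A_{ij}(\beta)=\delta_{ij}-\frac{\beta_i\beta_j}{\langle\beta\rangle^2}.
\]
Then $\di\beta=A_{ij}\partial_i\beta_j+\beta\cdot\nabla k$, and
\[
\mathcal I=-\iint GA_{ij}\partial_i\beta_j-\iint G\beta\cdot\nabla k=:I+II .
\]

To treat $II$, we use \eqref{cont}, integrate by parts in $t$, and then use $G_{tt}=-\Delta_xG$:
\[
II=\iint G_t\,k=-\iint(G_{tt}k+G_tk_t)\,t=-\iint\nabla_XG\cdot\nabla_Xk\;t .
\]
Since $|\nabla_Xk|\le\langle\beta\rangle^{-1}|\nabla_X\beta|$, we get
\begin{equation}\label{II}
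|II|\le\iint\langle\beta\rangle^{-1}|\nabla_XG|\,|\nabla_X\beta|\,t .
\end{equation}

For $I$, integration by parts in $t$ gives $I=\iint\partial_t(GA_{ij}\partial_i\beta_j)\,t$. In the term containing $\partial_i\partial_t\beta_j$ we integrate by parts in $x_i$. The result is
\begin{align*}
I={}&\iint\big(G_tA_{ij}\partial_i\beta_j-\partial_iG\,A_{ij}\partial_t\beta_j\big)\,t\\
&+\iint G\,\frac{\partial A_{ij}}{\partial\beta_l}\big(\partial_t\beta_l\,\partial_i\beta_j-\partial_i\beta_l\,\partial_t\beta_j\big)\,t .
\end{align*}
The matrix $A$ has the eigenvalue $1$ with multiplicity $d-1$, and its remaining eigenvalue is $\langle\beta\rangle^{-2}$. Its Hilbert--Schmidt norm is thus at most $\sqrt{d-1}+\langle\beta\rangle^{-1}$. Also $|\partial A/\partial\beta_l|\le C\langle\beta\rangle^{-1}$. By the Cauchy--Schwarz inequality and \eqref{II},
\begin{align*}
\mathcal I&\le\iint\Big(\sqrt{d-1}+\frac2{\langle\beta\rangle}\Big)|\nabla_XG|\,|\nabla_X\beta|\,t+C\iint\frac{G\,|\nabla_X\beta|^2}{\langle\beta\rangle}\,t\\
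&\le\frac12\mathcal I+\frac12\iint\Big(d-1+\frac{C_1}{\langle\beta\rangle}\Big)G\,|\nabla_X\beta|^2\,t .
\end{align*}
We absorb the first term into the left side.

Finally, let $h(r)=\int_0^r\arsinh s\,ds$. Both $h''(r)$ and $h'(r)/r$ are at least $(1+r^2)^{-1/2}$. The Hessian of the smooth function $\Xi(\beta)=\frac{d-1}2|\beta|^2+C_1h(|\beta|)$ is therefore at least $d-1+C_1\langle\beta\rangle^{-1}$ times the identity. Since $\Xi(b)\le\Psi(|b|)$ for large $C_0$, the estimate \eqref{ent} follows from \eqref{sq} and \eqref{conv}.
\end{proof}

We shall apply the proposition in the following form, which requires no smoothness.

\begin{corollary}\label{C:test}
Let $v$ be Lipschitz on $\T$, with $(P_\tau v-v)/\tau$ bounded above uniformly for $0<\tau<1$. Let $b$ and $h$ be bounded and measurable, and suppose that
\[
\limsup_{\tau\to0}\frac{P_\tau v-v}{\tau}+b\cdot\nabla v\le h\qquad\text{a.e.}
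\]
Then there is a probability density $G$ satisfying \eqref{ent} and $\int_\T hG\ge0$.
\end{corollary}

\begin{proof}
Let $b_k$ be mollifications of $b$ converging a.e., and let $G_k$ be the corresponding densities from Proposition \ref{P:ent}. By the equation for $G_k$ and Fatou's lemma,
\[
-\int G_k\,b_k\cdot\nabla v=-\int v\,\Lambda G_k=\lim_{\tau\to0}\int G_k\frac{P_\tau v-v}{\tau}\le\int G_k(h-b\cdot\nabla v).
\]
The $G_k$ have bounded entropy, so a subsequence converges weakly in $L^1$ to a probability density $G$. By uniform integrability and Egorov's theorem, $\int G_k(b_k-b)\cdot\nabla v\to0$ and $\int\Psi(|b_k|)G_k\to\int\Psi(|b|)G$. The entropy is weakly lower semicontinuous, and both assertions follow.
\end{proof}

\section{Bounds for the nontangential maximal function of the gradient}\label{S4}

The goal of this section is the following distributional inequality.

\begin{proposition}\label{P:dist}
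Let $u\in C^1(\overline{D_5})$ be harmonic, with $|u|\le1$ in $D_5$ and $|\partial_tu|\le M|\nabla u|+1$ on $B_5$. With $p_0$ as in Theorem \ref{T2},
\[
|\{x\in B_1:\Theta u(x)>h\}|\le Ch^{-p_0},\qquad h>0 .
\]
\end{proposition}

We first describe a way of passing from a cylinder to the torus. Suppose that $w\in C^1(\overline{D_1})$ is harmonic, and that it is positive on the closed top and on the lateral boundary of $D_1$. Put $W=\min(w,0)$ in $\overline{D_1}$, extend $W$ by zero to $[-2,2]^d\times[0,\infty)$, and then periodically in $x$. We call $W$ the \emph{periodic truncation} of $w$. It is bounded, Lipschitz and superharmonic, so
\begin{equation}\label{super}
P_\tau[W(\cdot,s)]\le W(\cdot,s+\tau),\qquad s\ge0,\ \tau>0 .
\end{equation}
As a barrier we use the harmonic polynomial
\[
\varphi_0(x,t)=|x|^2-d\,t^2+2d\,t-\tfrac14 .
\]
It is at least $3/4$ on the top and the lateral boundary of $D_1$, and at most $-3/16$ on $\overline{B_{1/4}}$.

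\begin{lemma}\label{L:contact}
Let $w$ be as above, with $\inf_{B_1}w\le-1$. Assume that $\partial_tw\le M|\nabla w|+\gamma$ on $B_1$, where $\gamma\ge1$, and put $K=\gamma(1+M^2)$. Then the set of points $x\in B_1$ such that
\begin{equation}\label{touch}
w(x)<0,\qquad w(y,s)\ge w(x)-K(|y-x|+s)\quad\text{for all }(y,s)\in D_1
\end{equation}
has measure at least $cK^{-d-1}e^{-\Psi(M)}$.
\end{lemma}

\begin{proof}
Let $W$ be the periodic truncation of $w$, and define
\[
v(x)=\min\{W(x+y,s)+K(|y|+s):y\in\R^d,\ s\ge0\}.
\]
Then $v$ is periodic and $K$-Lipschitz, $v\le W(\cdot,0)\le0$, and $\min v\le-1$. In particular $\int_\T|v|\ge cK^{-d}$. Set
\[
E_0=\{v=W(\cdot,0)<0\},\qquad E_1=\{v<0\}\setminus E_0 .
\]
The points of $E_0$, viewed in $B_1$, satisfy \eqref{touch}. It suffices to bound $|E_0|$ from below.

If $(y,s)$ is a minimizer for $v(x)$, then \eqref{super} gives
\begin{equation}\label{quot}
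P_\tau v(x)-v(x)\le W(x+y,s+\tau)-W(x+y,s).
\end{equation}
So the quotients $(P_\tau v-v)/\tau$ are uniformly bounded above. Let $m$ denote their upper limit as $\tau\to0$.

Suppose that $v(x)<0$ and that $v$ is differentiable at $x$. Near $(x+y,s)$ the function $W$ is a translate of $w$, and hence is $C^1$. The function $W(\cdot+y,s)+K(|y|+s)$ touches $v$ from above at $x$. Together with \eqref{quot}, this shows that
\[
\nabla v(x)=\nabla W(x+y,s),\qquad m(x)\le\partial_tW(x+y,s).
\]
By minimality, $\partial_tW(x+y,s)=-K$ if $s>0$, and $|\nabla W(x+y,s)|=K$ if $y\ne0$.

We now choose the coefficient. Let $b=-M\nabla v/|\nabla v|$ on $E_0$ and $b=-2M\nabla v/|\nabla v|$ on $E_1$. Let $b=0$ on $\{v=0\}$ and wherever $\nabla v$ vanishes or does not exist.

On $E_0$ we may take $(y,s)=(0,0)$, and the boundary inequality gives $m+b\cdot\nabla v\le\gamma$ a.e. On $E_1$ a minimizer has either $s>0$, or $s=0$ and $y\ne0$. In the first case $m+b\cdot\nabla v\le-K$. In the second case $m+b\cdot\nabla v\le MK+\gamma-2MK$. Both bounds are at most $\gamma-K=-\gamma M^2$. On $\{v=0\}$, \eqref{tail} gives $m\le-a$ with $a=cK^{-d}\le1$.

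Let $G$ be given by Corollary \ref{C:test}, and put $q_i=\int_{E_i}G$. Then
\[
0\le\gamma q_0-\gamma M^2q_1-a(1-q_0-q_1).
\]
It follows that $q_1\le q_0/M^2$, and then that $\gamma q_0\ge a(1-2q_0)$. Thus $q_0\ge a/(3\gamma)\ge cK^{-d-1}$. Since $\Psi(2M)\le CM^2$ and $\Psi(0)=0$, \eqref{ent} yields
\[
\Ent(G)\le\Psi(M)q_0+\Psi(2M)q_1\le(\Psi(M)+C)\,q_0 .
\]
By \eqref{entset}, $\log(q_0/|E_0|)\le\Psi(M)+C$, which proves the lemma.
\end{proof}

The next lemma is a form of the Hopf lemma. We include its proof because we need the dependence on $M$.

\begin{lemma}\label{L:Hopf}
Let $u\in C^1(\overline{D_5})$ be nonnegative and harmonic, with $\partial_tu\le M|\nabla u|+\gamma$ on $B_5$ for some $\gamma\ge0$. Then $u(0,1)\le CM\big(\min_{\overline{B_3}}u+\gamma\big)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\gamma\le1$ and that $u(x_1)\le1$ for some $|x_1|\le3$. The harmonic function
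\[
z=u+|x-x_1|^2-d\,t^2+6d\,t
\]
satisfies $z\ge u$ in $D_5$ and $z(x_1)\le1$. It is at least $4$ on the top and the lateral boundary. Its minimum $\mu\in[0,1]$ is therefore attained at a point $y$ of the base with $|y-x_1|\le1$. There $|\nabla u(y)|\le2$, so $\partial_tz(y)\le CM$.

Apply Harnack's inequality to $z-\mu$ in the ball of radius $1/2$ centered at $(y,1/2)$, and let the variable tend to $y$ along the normal. This gives $z(y,1/2)-\mu\le C\partial_tz(y)\le CM$. A Harnack chain then gives $u(0,1)\le z(0,1)\le CM$.
\end{proof}

\begin{lemma}\label{L:growth}
Let $u$ be as in Lemma \ref{L:Hopf}, with $\gamma\le1$ and $\min_{\overline{B_3}}u\le1$. There is a set $E\subset B_{1/2}$ with
\[
|E|\ge\delta:=cM^{-4(d+1)}e^{-\Psi(M)}
\]
such that, for $x\in E$ and $X\in D_5$,
\[
u(x)\le CM,\qquad u(X)\ge u(x)-CM^4|X-x| .
\]
\end{lemma}

\begin{proof}
The harmonic measure of $B_{1/4}$ in $D_5$, seen from $(0,1)$, is a positive constant. So Lemma \ref{L:Hopf} gives $\min_{\overline{B_{1/4}}}u\le C_2M$. Put $w=u+R\varphi_0$ with $R=\frac{16}{3}(C_2M+1)$. Then $w$ satisfies the hypotheses of Lemma \ref{L:contact} with the constant $1+2MR+2dR\le CM^2$ in place of $\gamma$. In particular $K\le CM^4$.

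Let $E$ be the set of points satisfying \eqref{touch}. For $x\in E$ the inequality $w(x)<0$ forces $|x|<1/2$ and $u(x)\le R/4$. The lower bound for $u(X)$ follows from \eqref{touch} if $X\in D_1$. Otherwise $|X-x|\ge1/2$, and it follows from $u(X)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dist}]
For $h\ge1$ consider the closed set
\[
A_h=\{x\in\overline{B_1}:u(X)\ge u(x)-h|X-x|\text{ for all }X\in D_5\}.
\]
Let $L=C_3M^4$ with $C_3$ large. Lemma \ref{L:growth}, applied to $(u+1)/2$, shows that $A_L\neq\emptyset$. We claim that whenever $A_h\ne\emptyset$,
\begin{equation}\label{decay}
|B_1\setminus A_{Lh}|\le(1-c\delta)\,|B_1\setminus A_h| .
\end{equation}

Let $x\in B_1\setminus A_h$, put $2\rho=\dist(x,A_h)\le2$, and let $x_1\in A_h$ be a nearest point. With $x'=(1-\rho)x$ we have
\[
B_\rho(x')\subset B_1\cap B_{2\rho}(x),\qquad x'+\rho D_5\subset D_5,\qquad|x_1-x'|\le3\rho .
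\]
Because $x_1\in A_h$, the function
\[
\tilde u(X)=1+\frac{u(x'+\rho X)-u(x_1)}{11h\rho}
\]
is nonnegative in $D_5$. It satisfies the remaining hypotheses of Lemma \ref{L:growth} as well. We obtain a set of points $y\in B_{\rho/2}(x')$, of measure at least $\delta\rho^d$, such that
\[
u(y)\le u(x_1)+CMh\rho,\qquad u(X)\ge u(y)-CM^4h|X-y|\quad\text{for }X\in x'+\rho D_5 .
\]
For all other $X\in D_5$ we have $|X-y|\ge4\rho\ge|y-x_1|$, and so
\[
u(X)\ge u(x_1)-h|X-x_1|\ge u(y)-CMh|X-y| .
\]
These points $y$ therefore belong to $A_{Lh}$. Since $B_{2\rho}(x)$ does not meet $A_h$, we have shown that
\[
|B_{2\rho}(x)\cap B_1\cap(A_{Lh}\setminus A_h)|\ge\delta\rho^d .
\]
The Vitali covering lemma, applied to the balls $B_{2\rho}(x)$, now gives \eqref{decay}.

We may assume $c\delta\le1/2$. Iterating \eqref{decay} yields $|B_1\setminus A_h|\le Ch^{-c\delta/\log L}$ for $h\ge1$. The same bound holds for $-u$. Since $d-1=n-2$,
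\[
\log\frac{c\delta}{\log L}\ge-\frac{n-2}2M^2-CM\log(2M),
\]
and the proposition follows. For $h<1$ it is trivial.
\end{proof}

\section{Harmonic functions with large boundary gradient}\label{S5}

Write vectors in $\R^n$ as $\xi=(\xi',z)$, and let
\[
\K=\{(\xi',z):|z|<M|\xi'|\}.
\]
We call $u$ \emph{admissible} if $u=x_1+P_tf$ with $f\in C_c^\infty(\R^d)$, and its boundary gradient $\xi_u=\nabla_Xu(\cdot,0)$ takes values in $\K$. An admissible function solves \eqref{OP} with $g=0$ and the smooth field
\begin{equation}\label{field}
b=-\frac{\partial_tu\,\nabla u}{|\nabla u|^2},\qquad|b|<M .
\end{equation}
Since $\xi_u\to(e_1,0)$ at infinity, the range of $\xi_u$ has compact closure in $\K$.

By a \emph{wave} we mean a real trigonometric polynomial $\psi$ on $\R^d$ that is periodic with respect to some lattice and has mean zero. We put $\Gamma_\psi=(\nabla\psi,-\Lambda\psi)$, and denote the mean value of a periodic function $F$ by $[F]$.

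\begin{definition}\label{D:exp}
A continuous function $\Phi:\K\to[0,\infty)$, homogeneous of degree $p>0$, is called \emph{expanding} if the following hold.
\begin{itemize}
\item[(i)] $\Phi(\xi)/|\xi'|^p$ is bounded, and $\Phi(\xi)>0$ when $|z|\le|\xi'|/2$.
\item[(ii)] There is $\kappa>0$ such that for every $\xi$ with $\Phi(\xi)>0$ there is a wave $\psi$ with
\[
\xi+s\Gamma_\psi(x)\in\K\quad(0\le s\le1,\ x\in\R^d),\qquad[\Phi(\xi+\Gamma_\psi)]\ge(1+3\kappa)\Phi(\xi).
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{L:insert}
Let $\Phi$ be expanding, let $u$ be admissible, let $U\subset\R^d$ be bounded and open, and let $\varepsilon>0$. There is $f\in C_c^\infty(U)$, with $|f|\le\varepsilon$ and with $|\Lambda f|\le\varepsilon$ outside $U$, such that $\tilde u=u+P_tf$ is admissible and
\[
\int_U\Phi(\xi_{\tilde u})\ge(1+\kappa)\int_U\Phi(\xi_u).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is positive. Let $x_0\in U$ be a point with $\Phi(\xi_u(x_0))>0$, and let $\psi$ be the wave associated with $\xi_u(x_0)$. By continuity, the same wave satisfies (ii) at $\xi_u(x)$ for all $x$ near $x_0$, with $2\kappa$ in place of $3\kappa$. By the Vitali covering theorem we can find finitely many disjoint closed balls $Q_i\subset U$, with associated waves $\psi_i$ having this property on $Q_i$, and smaller concentric balls $Q_i'$, such that
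\[
(1+2\kappa)\sum_i\int_{Q_i'}\Phi(\xi_u)>(1+\kappa)\int_U\Phi(\xi_u).
\]
Choose $\chi_i\in C_c^\infty(Q_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $Q_i'$, and put
\[
f(x)=\frac1m\sum_i\chi_i(x)\,\psi_i(mx),\qquad m\text{ large}.
\]

Since $\big||\zeta+m\eta|-m|\eta|\big|\le|\zeta|$, Fourier inversion gives
\[
\big|\Lambda(\chi e^{im\eta\cdot x})-m|\eta|\,\chi e^{im\eta\cdot x}\big|\le C\int|\zeta|\,|\hat\chi(\zeta)|\,d\zeta
\]
for $\chi\in C_c^\infty(\R^d)$. Hence, uniformly on $\R^d$,
\[
\xi_{\tilde u}(x)=\xi_u(x)+\sum_i\chi_i(x)\,\Gamma_{\psi_i}(mx)+O(1/m).
\]
Without the error term, the right side lies in a compact subset of $\K$ that does not depend on $m$. So for large $m$ the function $\tilde u$ is admissible, and $f$ satisfies the required bounds. Finally, by averaging of rapidly oscillating periodic functions,
\[
\lim_{m\to\infty}\int_{Q_i'}\Phi(\xi_{\tilde u})=\int_{Q_i'}\big[\Phi(\xi_u(x)+\Gamma_{\psi_i})\big]\,dx\ge(1+2\kappa)\int_{Q_i'}\Phi(\xi_u).
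\]
As $\Phi\ge0$, the lemma follows.
\end{proof}

It remains to find expanding functions. By homogeneity, it is enough to check (ii) when $|\xi'|=1$.

\begin{lemma}\label{L:Hermite}
For every $p>\lambda(M)$ there is an expanding function of degree $p$.
\end{lemma}

\begin{proof}
Choose $M'\in(M/2,M)$ with $\mu:=\lambda(M')<p$. Let $\phi_1$ be the positive, even first eigenfunction on $(-M',M')$, continued to $\R$ as a solution of $\phi_1''-y\phi_1'+\mu\phi_1=0$. Then $\phi_1'(M')<0$. For small $\varepsilon>0$ the function $\phi=\phi_1+\varepsilon$ is therefore positive on an interval $(-M'',M'')$ with $M'<M''<M$, and it changes sign at $\pm M''$. On $[-M'',M'']$,
\begin{equation}\label{sub}
\phi''-y\phi'+p\phi=(p-\mu)\phi+\mu\varepsilon\ge\mu\varepsilon .
\end{equation}

Put $F(s,z)=s^{p/2}\phi(z/\sqrt s)$. Define $\Phi(\xi)=F(|\xi'|^2,z)$ if $|z|\le M''|\xi'|$, and $\Phi(\xi)=0$ otherwise. Then (i) holds. For small $\sigma>0$ we have $M''+\sigma<M$, and $\Phi(\xi)\ge F(|\xi'|^2,z)$ whenever $|z|\le(M''+\sigma)|\xi'|$.

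Let $|\xi'|=1$ and $|z|<M''$. Since $d\ge2$, there is a unit vector $\eta\perp\xi'$. Take $\psi(x)=\sigma\sin(\eta\cdot x)$. Adding $s\Gamma_\psi$ to $\xi$ does not decrease $|\xi'|$ and changes $z$ by at most $\sigma$, so we remain in $\K$. By Taylor's formula, uniformly in $z$,
\begin{align*}
[\Phi(\xi+\Gamma_\psi)]&\ge\frac1{2\pi}\int_0^{2\pi}F(1+\sigma^2\cos^2\vartheta,\,z-\sigma\sin\vartheta)\,d\vartheta\\
&=F(1,z)+\frac{\sigma^2}2F_s(1,z)+\frac{\sigma^2}4F_{zz}(1,z)+O(\sigma^3)\\
&=\phi(z)+\frac{\sigma^2}4\big(\phi''(z)-z\phi'(z)+p\phi(z)\big)+O(\sigma^3).
\end{align*}
By \eqref{sub}, for small $\sigma$ this is at least $\phi(z)+\mu\varepsilon\sigma^2/8$. As $\phi$ is bounded on $[-M'',M'']$, (ii) follows.
\end{proof}

When $d\ge3$ there is room for three waves in resonance, all orthogonal to $\xi'$, and these do better than a single one.

\begin{lemma}\label{L:hex}
There are absolute constants $\theta>1$, $C_4$ and $M_0$ such that, for $d\ge3$ and $M\ge M_0$, there is an expanding function of degree $p=C_4e^{-\theta M^2/2}$.
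\end{lemma}

\begin{proof}
All constants in this proof are absolute. Given $\xi'$ with $|\xi'|=1$, choose unit vectors $\eta_1,\eta_2,\eta_3\perp\xi'$ with sum zero, and put $\psi_0(x)=\sum_j\cos(\eta_j\cdot x)$. Then $\Lambda\psi_0=-\Delta\psi_0=\psi_0$, and
\[
[\psi_0^2]=[|\nabla\psi_0|^2]=\tfrac32,\qquad[\psi_0^3]=\tfrac32,\qquad[\psi_0|\nabla\psi_0|^2]=\tfrac12[\psi_0^3]=\tfrac34 .
\]
For $Z=\varepsilon\psi_0-\frac12\varepsilon^2|\nabla\psi_0|^2$ it follows that
\[
[e^Z]=1+\varepsilon^3\big(\tfrac16\cdot\tfrac32-\tfrac12\cdot\tfrac34\big)+O(\varepsilon^4)=1-\tfrac18\varepsilon^3+O(\varepsilon^4).
\]
Fix $\varepsilon\in(0,1/10)$ with $[e^Z]<1$, and then fix $\theta>1$ with $[e^{\theta Z}]<1$. Define
\[
H(y)=\exp\Big(\frac\theta2(y^2-M^2+1)\Big),\qquad\Phi(\xi)=|\xi'|^p\big(1-H(z/|\xi'|)\big)_+ .
\]
We take $M_0$ so large that $p\le1$ and (i) holds. Let $|\xi'|=1$ and $\Phi(\xi)>0$, so that $z^2<M^2-1$. Write $\xi+\Gamma_\psi=(\tilde\xi',\tilde z)$ and $r=|\tilde\xi'|$. For the waves used below, $r\ge1$. Let $Y\ge1$ be a large constant.

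If $|z|\ge Y$, take $\psi=-\varepsilon\psi_0/z$. Then
\[
\tilde z=z+\frac{\varepsilon\psi_0}{z},\qquad r^2=1+\frac{\varepsilon^2|\nabla\psi_0|^2}{z^2},\qquad\frac{\tilde z^2}{r^2}=z^2+2Z+O(z^{-2}).
\]
Since $|\psi_0|\le3$, we have $\tilde z^2\le z^2+1<M^2$. The same is true with $s\psi$ in place of $\psi$, so we remain in $\K$. Fix $Y$ so large that $[H(\tilde z/r)]\le(1-c_1)H(z)$ for some $c_1>0$. As $\Phi(\xi)\le1$ and $H(z)\ge H(0)$,
\[
[\Phi(\xi+\Gamma_\psi)]\ge1-(1-c_1)H(z)\ge\big(1+c_1H(0)\big)\Phi(\xi).
\]

If $|z|<Y$, take $\psi=\varepsilon\psi_0$. Then $|\tilde z|\le Y+1$ and $r\le2$, and we remain in $\K$ provided $M_0>Y+1$. We have $H(\tilde z/r)\le Ce^{-\theta M^2/2}$, and $[r^p]\ge1+p[\log r]=1+c_2p$ with $c_2>0$. So for $C_4$ large,
\[
[\Phi(\xi+\Gamma_\psi)]\ge1+c_2p-2Ce^{-\theta M^2/2}\ge(1+c_2p/2)\,\Phi(\xi).
\]
This proves (ii).
\end{proof}

\section{Proofs of the main results}\label{S6}

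\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bar p$ be the infimum of the degrees of expanding functions. By Lemma \ref{L:Hermite}, $\bar p\le\lambda(M)$. If $n\ge4$, then $\bar p\le Ce^{-\theta M^2/2}$, by Lemma \ref{L:hex} for $M\ge M_0$ and by $\lambda(M)\le2$ otherwise. We construct an example for which \eqref{blow} holds for all $p>\bar p$.

Choose expanding functions $\Phi_j$ of degrees $p_j\to\bar p$. Let $U_j\subset B_1$, $j\ge1$, be the disjoint balls with centers $2^{-j}e_1$ and radii $2^{-j-2}$. Starting from $u_0=x_1$, we define admissible functions $u_j=u_{j-1}+P_tf_j$ such that $f_j\in C_c^\infty(U_j)$ and
\[
|f_j|\le2^{-j-1},\qquad|\Lambda f_j|\le2^{-j-1}\ \text{outside }U_j,\qquad\int_{U_j}|\nabla u_j|^{p_j}\ge j .
\]
Indeed, on $U_j$ we have $\nabla u_{j-1}=e_1$ and $|\partial_tu_{j-1}|\le1/2$. So $\int_{U_j}\Phi_j(\xi_{u_{j-1}})>0$ by (i). Finitely many applications of Lemma \ref{L:insert}, with summably small $\varepsilon$, make the integral of $\Phi_j$ as large as we please, and by (i) they produce $f_j$.

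The function $f=\sum_jf_j$ is continuous, compactly supported, and smooth off the origin. Put $u=x_1+P_tf$, so that $u_j\to u$ uniformly. Near a boundary point $x\ne0$ the function $f-\sum_{i\le j}f_i$ vanishes for large $j$, and it tends to zero uniformly on $\R^d$. Hence $\nabla u_j(x)=\nabla u(x)\ne0$ for large $j$, and $\partial_tu_j(x)\to\partial_tu(x)$. The fields $b_j$ given by \eqref{field} therefore converge off the origin to the field $b$ given by the same formula for $u$. This field is smooth there, with $|b|\le M$ and $\partial_tu+b\cdot\nabla u=0$.

Finally, $\nabla u=\nabla u_j$ on $U_j$. If $p>\bar p$, then $p\ge p_j$ for large $j$, and so $\int_{U_j}|\nabla u|^p\ge j-|U_j|$. This proves \eqref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C1}]
Normalize $\|u\|_{L^\infty(D_5)}+\|g\|_{L^\infty(B_5)}=1$. Then $|\partial_tu|\le M|\nabla u|+1$ a.e.\ on $B_5$, and hence everywhere on $B_5$ by continuity. Proposition \ref{P:dist} bounds $\Theta u$ in $L^p(B_1)$ for $p<p_0$. Since $N(\nabla_Xu)\le C\Theta u$, Theorem \ref{T2} follows.

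The smooth solutions $u_j$ constructed above are uniformly bounded in $D_5$, while $\int_{B_1}|\nabla u_j|^p\to\infty$ for $p>\bar p$. Thus $p_0\le p_*(n,M)\le\bar p$. The corollary follows from \eqref{lam} and the bounds on $\bar p$.
\end{proof}

For Theorem \ref{T3} we must pass to the limit in the boundary condition. The estimate \eqref{Main} gives no compactness for the boundary gradients, so we use the entropy inequality once more.

\begin{lemma}\label{L:limit}
Let $u_k\in C^1(\overline{D_5})$ solve \eqref{OP} in $D_5$ with fields $|b_k|\le M$ and uniformly bounded data $g_k$. Suppose that $u_k\to u$ uniformly, and that $b_k\to b$ and $g_k\to g$ a.e. Then at a.e.\ $x_0\in B_1$ the gradient $\nabla_Xu$ has a nontangential limit $\xi=(\xi',z)$, and $z+b(x_0)\cdot\xi'=g(x_0)$.
\end{lemma}

\begin{proof}
We have $\Theta u\le\liminf\Theta u_k$, so $\Theta u<\infty$ a.e.\ by Proposition \ref{P:dist} and Fatou's lemma. By Stepanov's theorem, the trace of $u$ is differentiable a.e.\ in $B_1$. A harmonic function that is nontangentially bounded on a set has nontangential limits a.e.\ on that set \cite[Chapter VII]{St}. So $\nabla_Xu$ has a nontangential limit a.e.\ in $B_1$. Fix a point $x_0$ with these three properties which is also a Lebesgue point of $b$ and $g$, and let $\xi$ be the limit.

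The harmonic functions $(u(x_0+rX)-u(x_0))/r$ are locally bounded as $r\to0$, and their traces converge locally uniformly. By a barrier argument, every sequence $r\to0$ has a subsequence along which they converge uniformly on $\overline{D_1}$. The limit vanishes at the origin and has gradient $\xi$, so it is $\xi\cdot X$. We may therefore choose $r_j\to0$, and then $k_j\to\infty$, so that
\[
w_j(X)=\frac{u_{k_j}(x_0+r_jX)-u(x_0)}{r_j}-\xi\cdot X\longrightarrow0\quad\text{uniformly on }\overline{D_1},
\]
and so that $\tilde b_j=b_{k_j}(x_0+r_j\,\cdot)$ and $g_{k_j}(x_0+r_j\,\cdot)$ tend in $L^1(B_1)$ to $b(x_0)$ and $g(x_0)$. The functions $\gamma_j=\partial_tw_j+\tilde b_j\cdot\nabla w_j$ are then uniformly bounded on $B_1$, and they converge in measure to the constant
\[
c_0=g(x_0)-z-b(x_0)\cdot\xi' .
\]

Suppose that $c_0\ne0$. Changing signs, we may assume $c_0<0$. Fix $\varepsilon>0$ with $\varepsilon(2d+2M)\le|c_0|/4$. For large $j$ the function $w=w_j+\varepsilon\varphi_0$ has a periodic truncation $W$, and $v=W(\cdot,0)$ satisfies $v\le-\varepsilon/8$ on $B_{1/4}$.

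We apply Corollary \ref{C:test} to $v$, with the field equal to $\tilde b_j$ on $\{v<0\}$ and to zero elsewhere. By \eqref{super} and \eqref{tail}, we may take $h=\gamma_j+|c_0|/4$ on $\{v<0\}$ and $h=-c\varepsilon$ on $\{v=0\}$. Thus $h$ is bounded uniformly in $j$, and it is at most a fixed negative constant outside the set $S_j=\{\gamma_j>c_0/2\}$. The inequality $\int hG\ge0$ shows that $\int_{S_j}G$ is bounded below by a positive constant. But $|S_j|\to0$ and $\Ent(G)\le\Psi(M)$, which contradicts \eqref{entset}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume $\|g\|_\infty\le1$. By mollifying and projecting, choose smooth fields $\ell_k$ satisfying the same conditions as $\ell$, and smooth functions $g_k$ with $|g_k|\le1$, which converge a.e.\ to $\ell$ and $g$. By \cite[Theorem 6.31]{GT}, there is a harmonic function $v_k\in C^2(\overline\Omega)$ with
\[
\ell_k\cdot\nabla_Xv_k-v_k/k=g_k\quad\text{on }\partial\Omega .
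\]
The maximum principle gives $|v_k|\le k$, so $|\ell_k\cdot\nabla_Xv_k|\le2$ on $\partial\Omega$. At the boundary points where $v_k$ attains its maximum and its minimum, this is a bound for the normal derivative. Harnack's inequality, used as in Lemma \ref{L:Hopf}, shows that $u_k=v_k-v_k(0)$ is uniformly bounded. Along a subsequence, $v_k/k$ converges uniformly to a constant $-c$, and then $\ell_k\cdot\nabla_Xu_k\to g-c$ boundedly a.e.

Let $T$ be a M\"obius map of $\R^n_+$ onto $\Omega$, with conformal factor $J$. The Kelvin transform $U_k=J^{(n-2)/2}\,u_k\circ T$ is harmonic. The field $(b_k,1)=J\,(DT)^{-1}(\ell_k\circ T)$ has $|b_k|\le M$, and on $B_5$
\[
(b_k,1)\cdot\nabla_XU_k=J^{n/2}(\ell_k\cdot\nabla_Xu_k)\circ T+(u_k\circ T)\,(b_k,1)\cdot\nabla_XJ^{(n-2)/2}.
\]
So $U_k$ solves \eqref{OP} in $D_5$ with data bounded by a constant $\gamma$ independent of $k$. Finitely many sets $T(B_1)$ cover $\partial\Omega$.

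Apply Lemma \ref{L:Hopf} to whichever of $U_k-\inf U_k$ and $\sup U_k-U_k$ is larger at $(0,1)$. That function is then bounded below on $B_3$, and hence in $D_1$, and we get
\[
\osc_{D_1}U_k\le(1-c'/M)\osc_{D_5}U_k+C\gamma
\]
with $c'=c'(d)>0$. The same estimate holds after translation and dilation, which recovers the H\"older estimate of \cite{Li} in this setting. The $u_k$ are therefore equicontinuous on $\overline\Omega$, and a subsequence converges uniformly to a harmonic function $u$.

In each chart, Proposition \ref{P:dist} and Fatou's lemma bound $\Theta(J^{(n-2)/2}u\circ T)$ in $L^p(B_1)$ for $p<p_0$. With interior estimates this gives the bound for $N(\nabla_Xu)$. Lemma \ref{L:limit} and the identity above give $\ell\cdot\nabla_Xu=g-c$ nontangentially a.e.
\end{proof}

\end{document}
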